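\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\MAX}{\operatorname{MAX}}

\begin{document}
\title[Injectivity and minimality]{Injective operator spaces,
and the little Grothendieck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the range of a projection of completely bounded norm $\lambda$ on a
C$^*$-algebra. We show that if the Banach space $X$ satisfies the little
Grothendieck theorem with constant $k$, then $X$ is
$\lambda^2k^2$-completely isomorphic to $\MIN(X)$. It follows that, up to
complete isomorphism, $c_0$ carries exactly one operator space structure with
the complete separable extension property, and $\ell_\infty$ exactly one which
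is isomorphically injective. This answers Rosenthal's classification problems,
and a conjecture of Oikhberg and Rosenthal, for spaces isomorphic to $c_0$. The
general problems remain open. We also show that the row and column norms on $X$
are equivalent unless $X$ contains uniformly complemented copies of the finite
dimensional row or column spaces. As a further application, every complemented
$\mathcal L_1$-subspace of the predual of a von Neumann algebra is completely
isomorphic to a maximal operator space.
\end{abstract}

\maketitle

\section{Introduction.}

Our subject is the extent to which an injective operator space is determined by
its underlying Banach space. General facts on operator spaces may be found in
\cite{BLM,Pi}, and on summing operators in \cite{DJT}. Scalars are complex, and
$\K$ denotes the compact operators on $\ell_2$.

An operator space $X$ is {\em $\lambda$-injective} if every complete contraction
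into $X$ extends to any larger operator space with completely bounded norm at
most $\lambda$. The $1$-injective spaces are the corners of injective
C$^*$-algebras \cite{Ru}. For $\lambda>1$ no such algebraic description is
available. In Banach space theory there are nevertheless three classical
classification theorems. An infinite dimensional complemented subspace of $c_0$
is isomorphic to $c_0$ (Pe{\l}czy\'nski \cite{Pe}). The same is true with
$\ell_\infty$ in place of $c_0$ (Lindenstrauss \cite{Li}). Finally, a separable
infinite dimensional space which is injective for separable Banach spaces is
isomorphic to $c_0$ (Zippin \cite{Zi}).

Rosenthal \cite{Ro} began the search for operator space versions of these
theorems. He said that $X$ has the {\em complete separable extension property}
(CSEP) if every completely bounded map into $X$, from a subspace of a separable
operator space, has a completely bounded extension to that space. He gave a
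finite list of separable spaces with the CSEP, built from $c_0$ and the row and
column spaces $R$ and $C$. They fall into six Banach space isomorphism classes,
one of which is that of $c_0$. The first two problems below are from \cite{Ro}
(Introduction and \S4). A positive answer to the third was conjectured by
Oikhberg and Rosenthal \cite{OR}.
\begin{itemize}
\item[(A)] Does every separable infinite dimensional space with the CSEP embed
completely isomorphically in $c_0(R\oplus C)$? Is it on the list?
\item[(B)] What are the completely complemented subspaces of $\K$, up to
complete isomorphism?
\item[(C)] Is every separable space $X$ with the CSEP of {\em finite matrix
type}? That is, is there a constant $M$ such that for each finite dimensional
$G$ one can find $n$ with $\Vert T\Vert_{cb}\le M\Vert T\Vert_n$ for all
$T:G\to X$?
\end{itemize}
For Hilbertian spaces there are results of Robertson \cite{Rob} in the isometric
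case, and of Oikhberg \cite{Oi} and Pisier and Shlyakhtenko \cite{PS} under
exactness hypotheses on the space and its dual. We know of no earlier solution
of (A)--(C) even for spaces that are assumed to be isomorphic to $c_0$ as Banach
spaces.

We will settle (A)--(C) for these spaces, and more generally for all spaces
satisfying the little Grothendieck theorem (Theorem \ref{class}). We do not
settle them in general; an obstacle which remains is described at the end of the
paper.

We need some notation. For $x=(x_1,\dots,x_n)\in X^n$ we write $\Vert x\Vert_c$
and $\Vert x\Vert_r$ for the norms of $x$ as a column and as a row, and we put
$$\Vert x\Vert_w=\sup\Big\{\Big(\sum_i|f(x_i)|^2\Big)^{1/2}:
f\in X^*,\ \Vert f\Vert\le1\Big\}.$$
A linear map applied to a tuple or a matrix is understood to act entrywise. The
norm of $x=[x_{ij}]$ in $M_m(\MIN(X))$ is
$$\Vert x\Vert_{\min}=\sup_{\Vert f\Vert\le1}\Vert[f(x_{ij})]\Vert
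=\sup_{\xi,\xi'}\Big\Vert\sum_{i,j}\overline{\xi'_i}\,\xi_j\,x_{ij}\Big\Vert,$$
where $\xi,\xi'$ run over unit vectors of $\mathbb C^m$. Let $\mu_m(X)$ be the
least constant with $\Vert x\Vert\le\mu_m(X)\Vert x\Vert_{\min}$ on $M_m(X)$.
Clearly $\mu_m(X)\le m^2$. Then
$$\mu(X)=\sup_m\mu_m(X)$$
is the completely bounded norm of the identity map $\MIN(X)\to X$. We call $X$
{\em isomorphically minimal} if $\mu(X)<\infty$. In that case every bounded map
$T$ into $X$ has $\Vert T\Vert_{cb}\le\mu(X)\Vert T\Vert$. In particular $X$ is
of finite matrix type, and a Banach space isomorphism between two such spaces is
a complete isomorphism.

\begin{definition}
For a Banach space $X$, let $k(X)$ be the least constant $k\le\infty$ such that
$$\Big(\sum_i\Vert Tx_i\Vert^2\Big)^{1/2}\le k\,\Vert T\Vert\,\Vert x\Vert_w$$
for all tuples $x$ in $X$ and all operators $T$ from $X$ to a Hilbert space. For
a bounded map $u$ from $X$ into an operator space, let $c(u)$ and $r(u)$ be the
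least constants such that, for all tuples $x$,
$$\Vert u(x)\Vert_c\le c(u)\Vert x\Vert_w\qquad\text{and}\qquad
\Vert u(x)\Vert_r\le r(u)\Vert x\Vert_w .$$
If $u$ is the identity map of an operator space $X$, we write $c(X)$ and $r(X)$.
\end{definition}

The little Grothendieck theorem says that $k(C(\Omega))\le k_G$ for every
compact space $\Omega$, where $k_G$ is a universal constant (see \cite{DJT}).
Suppose that $u$ maps into $B(H)$ and that $\eta\in H$ is a unit vector.
Applying the definition of $k(X)$ to the maps $x\mapsto u(x)\eta\in H$ and
$x\mapsto u(x)^*\eta\in\overline H$, we obtain
\begin{equation}\label{ck}
\max\{c(u),r(u)\}\le\Vert u\Vert\,k(X).
\end{equation}
Also $\Vert x\Vert_w$ is the norm of $x$ as a row or a column over $\MIN(X)$, so
that $\max\{c(X),r(X)\}\le\mu(X)$.

By itself the Banach space structure gives no bound on $\mu(X)$. Let
$\gamma_1,\dots,\gamma_n\in M_N$ be anticommuting selfadjoint unitaries. The map
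$t\mapsto(2n)^{-1/2}\sum t_i\gamma_i$ is contractive on $\ell_\infty^n$. Its
graph $X_n\subset\ell_\infty^n\oplus M_N$ is therefore isometric to
$\ell_\infty^n$, and is the range of a contractive projection. If $(e_i)$ is the
natural basis of $X_n$, then $\sum\overline{\gamma_i}\otimes e_i$ has minimal
norm $1$, and norm at least $\sqrt{n/2}$. Thus the $c_0$-sum of the $X_n$ is a
contractively complemented subspace of $\K$ which is isometric to $c_0$, but not
isomorphically minimal. We shall see that this cannot happen if the projection
is completely bounded.

Both of the main proofs cut off the large singular values of a matrix, and
project the two pieces back into $X$. Such cut-off arguments are used by
Haagerup \cite{Ha} for the noncommutative Grothendieck inequality, and by
Haagerup and Musat \cite{HM} for Khintchine inequalities. The estimate we need
for the tail is (ii) below, which involves only second moments.

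\begin{lemma}\label{cut}
Let $A\subset B(H)$ be a C$^*$-algebra and let $t>0$. Every $p\times q$ matrix
$y$ over $A$ is a sum $y'+y''$ of two matrices over $A$, depending continuously
on $y$, such that
\begin{itemize}
\item[(i)] $\Vert y'\Vert\le t$ and $\Vert y''\Vert\le\Vert y\Vert$;
\item[(ii)] $|\langle y''a,b\rangle|\le
\dfrac{1}{4t}\Vert ya\Vert\,\Vert y^*b\Vert$ for all $a\in H^q$ and $b\in H^p$;
\item[(iii)] $y''(y'')^*\le\dfrac{1}{16t^2}(yy^*)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta(s)=0$ for $0\le s\le t$, and $\theta(s)=(s-t)/s^2$ for $s\ge t$.
This function is continuous, and $0\le\theta\le1/(4t)$. Put
$$y''=y\,\theta(|y|)\,|y|,\qquad y'=y-y''.$$
These matrices have entries in $A$ and depend continuously on $y$. If $y=w|y|$
is the polar decomposition, then $y''=w(|y|-t)_+$ and $y'=w\min(|y|,t)$. This
gives (i). Since $|y|=w^*y$, we have
$$\langle y''a,b\rangle=\langle\theta(|y|)w^*ya,\;y^*b\rangle,$$
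which gives (ii). Finally
$$y''(y'')^*=y\,\theta(|y|)^2|y|^2\,y^*\le\frac1{16t^2}\,y\,|y|^2y^*
=\frac1{16t^2}(yy^*)^2 .\qedhere$$
\end{proof}

We call the next result the `minimality theorem'. Only one of the two maps in it
has to be completely bounded.

\begin{theorem}\label{min}
Let $X$ be an operator space and $A$ a C$^*$-algebra. Suppose that $u:X\to A$ is
bounded, that $v:A\to X^{**}$ is completely bounded, and that $vu$ is the
canonical inclusion of $X$ in $X^{**}$. Then
$$\mu(X)\le\Vert v\Vert_{cb}\,\Vert v\Vert\,c(u)\,r(u)
\le\Vert v\Vert_{cb}\,\Vert v\Vert\,\Vert u\Vert^2\,k(X)^2 .$$
\end{theorem}

\begin{proof}
The second inequality is (\ref{ck}). For the first, we may suppose that $X\ne0$
and that $c=c(u)$ and $r=r(u)$ are finite. Represent $A$ faithfully on a Hilbert
space $H$. Fix $m$, and write $\mu_m=\mu_m(X)<\infty$.

For any operator space $E$ one has $M_m(E^{**})=M_m(E)^{**}$, and also
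$\MIN(E)^{**}=\MIN(E^{**})$ (see \cite{BLM}, \S1.4). Taking the second adjoint
of the identity map $M_m(\MIN(X))\to M_m(X)$, we deduce that
\begin{equation}\label{bidual}
\Vert z\Vert\le\mu_m\Vert z\Vert_{\min},\qquad z\in M_m(X^{**}).
\end{equation}

Let $x\in M_m(X)$ with $\Vert x\Vert_{\min}\le1$, and put $y=u(x)\in M_m(A)$.
Take unit vectors $\xi,\xi'\in\mathbb C^m$ and $\eta,\eta'\in H$. For each $f$
in the unit ball of $X^*$, the scalar matrix $[f(x_{ij})]$ is a contraction.
Hence the tuples
$$\Big(\sum_j\xi_jx_{ij}\Big)_{i=1}^m\qquad\text{and}\qquad
\Big(\sum_i\overline{\xi'_i}\,x_{ij}\Big)_{j=1}^m$$
both have $\Vert\cdot\Vert_w\le1$. It follows that
\begin{align*}
\Vert y(\xi\otimes\eta)\Vert^2
&=\sum_i\Big\Vert u\Big(\sum_j\xi_jx_{ij}\Big)\eta\Big\Vert^2\le c^2,\\
\Vert y^*(\xi'\otimes\eta')\Vert^2
&=\sum_j\Big\Vert u\Big(\sum_i\overline{\xi'_i}\,x_{ij}\Big)^*\eta'\Big\Vert^2
\le r^2 .
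\end{align*}
Write $y=y'+y''$ as in Lemma \ref{cut}, with $t=\Vert v\Vert\,cr/2$. The minimal
norm of a matrix over $B(H)$ is computed on elementary tensors. So part (ii) of
the lemma yields
$$\Vert y''\Vert_{\min}
=\sup|\langle y''(\xi\otimes\eta),\xi'\otimes\eta'\rangle|
\le\frac{cr}{4t}=\frac1{2\Vert v\Vert}.$$
Therefore $\Vert v(y'')\Vert_{\min}\le1/2$. Now $x=v(y')+v(y'')$ in
$M_m(X^{**})$, and so (\ref{bidual}) gives
$$\Vert x\Vert\le t\Vert v\Vert_{cb}+\frac{\mu_m}{2}.$$
The supremum of the left side over all such $x$ is $\mu_m$. Since this number is
finite, we conclude that
$\mu_m\le2t\Vert v\Vert_{cb}=\Vert v\Vert_{cb}\Vert v\Vert\,cr$. The bound does
not depend on $m$.
\end{proof}

\begin{corollary}\label{proj}
If $X$ is the range of a projection $P$ on a C$^*$-algebra, and
$\Vert P\Vert_{cb}\le\lambda$, then
$$\max\{c(X),r(X)\}\le\mu(X)\le\lambda^2c(X)\,r(X)\le\lambda^2k(X)^2 .$$
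\end{corollary}

\begin{proof}
Apply the theorem with $u$ the inclusion map and $v=P$.
\end{proof}

The middle inequality is an equality for the space $X=M_{p,q}$ of $p\times q$
matrices, with $\lambda=1$. Indeed, expanding $\sum_i\Vert x_i\eta\Vert^2$ in an
orthonormal basis of $\mathbb C^p$ shows that $c(X)\le\sqrt p$, and likewise
$r(X)\le\sqrt q$. On the other hand $\sum e_{ij}\otimes e_{ij}$ has norm
$\sqrt{pq}$ and minimal norm $1$.

By Corollary \ref{proj}, any failure of minimality is visible in a single row or
column. Our second theorem compares rows with columns. We write $C_d$ and $R_d$
for the $d$-dimensional column and row spaces. The fourth moment calculation in
the proof is adapted from \cite{HM}.

\begin{theorem}\label{col}
Let $X$ be the range of a projection $P$ on a C$^*$-algebra $A$, with
$\Vert P\Vert_{cb}\le\lambda$. Suppose that some nonzero tuple in $X$ has column
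norm at least $\rho$ times its row norm. Then for every positive integer
$d\le\rho^2/(8\lambda^4)$ there are maps $a:C_d\to X$ and $b:X\to C_d$ with
$$ba=Id\qquad\text{and}\qquad\Vert a\Vert_{cb}\Vert b\Vert_{cb}\le4\lambda^2.$$
The same holds with rows and columns interchanged.
\end{theorem}

\begin{proof}
Assume that $A\subset B(H)$. Let $N$ be the length of the given tuple, and put
$$\rho_N=\sup\{\Vert x\Vert_c:x\in X^N,\ \Vert x\Vert_r\le1\}.$$
Then $\max\{1,\rho\}\le\rho_N<\infty$. Let $n$ be the least integer with
$n\ge\rho_N^2$, so that $n\le2\rho_N^2$. Define
$$h=\sup\{\Vert P(y)\Vert_c:y\in A^n,\ \Vert y\Vert_r\le1\}.$$
We first show that $h^2>n/(5\lambda^2)$.

Let $g_{li}$, for $l\le n$ and $i\le N$, be independent standard complex
Gaussian variables. To a square integrable random tuple $z=(z_1,\dots,z_n)$ in
$A$ we associate the tuple $\Lambda(z)\in A^N$ with entries
$$\Lambda(z)_i=n^{-1/2}\sum_l\E(\overline{g_{li}}\,z_l).$$
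For $\eta\in H$, the inequalities of Cauchy--Schwarz and Bessel give
$$\sum_i\Vert\Lambda(z)_i\eta\Vert^2
\le\sum_{l,i}\Vert\E(\overline{g_{li}}\,z_l\eta)\Vert^2
\le\sum_l\E\Vert z_l\eta\Vert^2 .$$
The same argument applies to the adjoints. Thus
\begin{equation}\label{bessel}
\Vert\Lambda(z)\Vert_c^2\le\Big\Vert\E\sum_lz_l^*z_l\Big\Vert,\qquad
\Vert\Lambda(z)\Vert_r^2\le\Big\Vert\E\sum_lz_lz_l^*\Big\Vert .
\end{equation}

Take $x\in X^N$ with $\Vert x\Vert_r\le1$, so that $\Vert x\Vert_c^2\le n$. Let
$y$ be the random $1\times n$ matrix with entries
$y_l=n^{-1/2}\sum_ig_{li}x_i$. Then $\Lambda(y)=x$. By Wick's formula,
$$\E(yy^*)^2=\Big(\sum_ix_ix_i^*\Big)^2
+\frac1n\sum_ix_i\Big(\sum_jx_j^*x_j\Big)x_i^*\le2 .$$
Write $y=y'+y''$ as in Lemma \ref{cut}, with $t=\lambda$. Since $P$ fixes $x$
and commutes with $\Lambda$, we have
$$x=\Lambda(P(y'))+P(\Lambda(y'')).$$
Always $\Vert P(y')\Vert_c\le\lambda h$. So by (\ref{bessel}) the first term has
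column norm at most $\lambda h$. By Lemma \ref{cut} (iii) we have
$\E\,y''(y'')^*\le1/(8\lambda^2)$. So by (\ref{bessel}) the second term has row
norm at most $8^{-1/2}$. This term lies in $X^N$, and hence its column norm is
at most $8^{-1/2}\rho_N$. Taking the supremum over $x$ we get
$$\rho_N\le\lambda h+8^{-1/2}\rho_N .$$
Since $(1-8^{-1/2})^2>2/5$ and $\rho_N^2\ge n/2$, it follows that
$h^2>n/(5\lambda^2)$.

We may therefore choose $z\in X^n$ with $\Vert z\Vert_r\le\lambda$, and a unit
vector $\eta\in H$, such that $\sum_l\Vert z_l\eta\Vert^2>n/(5\lambda^2)$. The
map $a_0:C_n\to X$ taking $e_l$ to $z_l$ has
$\Vert a_0\Vert_{cb}\le\Vert z\Vert_r\le\lambda$. The map $b_0:x\mapsto x\eta$
is a complete contraction from $X$ into $H$, with its column structure. The
operator $S=b_0a_0$ has norm at most $\lambda$, and the square of its
Hilbert--Schmidt norm exceeds $n/(5\lambda^2)$. If $d_0$ of its singular values
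are at least $1/(4\lambda)$, then
$$\frac n{5\lambda^2}<d_0\lambda^2+\frac n{16\lambda^2}.$$
Thus $d_0>n/(8\lambda^4)\ge d$. Hence there are an isometry $V:C_d\to C_n$ and
an operator $W:H\to C_d$ with $\Vert W\Vert\le4\lambda$ and $WSV=Id$. For maps
between column Hilbert spaces the norm and the completely bounded norm agree, so
we may take $a=a_0V$ and $b=Wb_0$.

For the last assertion, replace $A$ by its opposite algebra.
\end{proof}

\section{Applications.}

We say that an operator space $X$ has the {\em isomorphic WEP} if the inclusion
of $X$ in $X^{**}$ factors through some $B(H)$ by completely bounded maps. Every
$\lambda$-injective space has this property. So does the range of a completely
bounded projection $P$ on $\K$, as one sees by considering $P^{**}$.

Another example is a $\lambda$-nuclear space. Here the identity is the pointwise
limit of a net of maps $v_iu_i$ factoring through matrix algebras $M_{n_i}$,
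with $\Vert u_i\Vert_{cb}\le1$ and $\Vert v_i\Vert_{cb}\le\lambda$. One factors
the inclusion in $X^{**}$ through the injective algebra $\prod M_{n_i}$, using
the map $(u_i)$ and a weak* ultralimit of the $v_i$.

We recall from \cite{LR} that a Banach space is an $\mathcal L_\infty$-space if
and only if its second dual is isomorphic to a complemented subspace of some
$C(\Omega)$. The next result shows that for spaces with the isomorphic WEP,
minimality is a Banach space invariant.

\begin{theorem}\label{wep}
Suppose that $X$ has the isomorphic WEP. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is isomorphically minimal.
\item[(ii)] $X$ is an $\mathcal L_\infty$-space.
\item[(iii)] Every bounded operator from $X$ to a Hilbert space is $2$-summing;
that is, $k(X)<\infty$.
\item[(iv)] The norms $\Vert\cdot\Vert_c$, $\Vert\cdot\Vert_r$ and
$\Vert\cdot\Vert_w$ are equivalent on tuples from $X$, uniformly in the length
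of the tuple.
\end{itemize}
\end{theorem}

\begin{proof}
Write the inclusion $\kappa:X\to X^{**}$ as $vu$, where $u:X\to B(H)$ and
$v:B(H)\to X^{**}$ are completely bounded.

$(i)\implies(ii)$: Let $j:X\to C(\Omega)$ be an isometry. By (i), the map
$uj^{-1}$ is completely bounded on $j(X)$. Since $B(H)$ is injective, it has an
extension $\tilde u:C(\Omega)\to B(H)$, and then $v\tilde uj=\kappa$. If
$\pi:X^{****}\to X^{**}$ is the canonical projection, then
$\pi(v\tilde u)^{**}j^{**}$ is the identity of $X^{**}$. Thus $X^{**}$ is
isomorphic to a complemented subspace of the commutative C$^*$-algebra
$C(\Omega)^{**}$.

$(ii)\implies(iii)$: An operator from $X$ to a Hilbert space extends to
$X^{**}$, and hence factors through some $C(\Omega)$. Now use the little
Grothendieck theorem.

$(iii)\implies(iv)$: This follows from (\ref{ck}).

$(iv)\implies(i)$: We have $c(u)\le\Vert u\Vert_{cb}\,c(X)$ and
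$r(u)\le\Vert u\Vert_{cb}\,r(X)$, so the minimality theorem applies.
\end{proof}

We come now to the problems (A)--(C).

\begin{theorem}\label{class}
Let $X$ be an infinite dimensional operator space with $k(X)<\infty$. (This is
the case if $X$ is isomorphic as a Banach space to $c_0$, to $\ell_\infty$, or
to any complemented subspace of a space $C(\Omega)$.)
\begin{itemize}
\item[(i)] If $X$ is separable and has the CSEP, then $X$ is completely
isomorphic to $c_0$. In particular it embeds completely isomorphically in
$c_0(R\oplus C)$, and is of finite matrix type.
\item[(ii)] If $X$ is completely complemented in $\K$, then $X$ is completely
isomorphic to $c_0$.
\item[(iii)] If $X$ is completely complemented in $B(\ell_2)$, then $X$ is
completely isomorphic to $\ell_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case $X$ is the range of a completely bounded projection on a
C$^*$-algebra. In (i) this is obtained by extending the identity of $X$ to the
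separable C$^*$-algebra which $X$ generates. By Corollary \ref{proj}, $X$ is
isomorphically minimal. Since $c_0$ and $\ell_\infty$ are minimal, it only
remains to identify $X$ as a Banach space.

(i): Let $Y\subset Z$ be separable Banach spaces, and let $T:Y\to X$ be bounded.
Then $T$ is completely bounded on $\MIN(Y)$, which is a subspace of $\MIN(Z)$.
By the CSEP it extends to $Z$. Thus Zippin's theorem \cite{Zi} applies, and $X$
is isomorphic to $c_0$.

(ii): By Theorem \ref{wep}, $X$ is an $\mathcal L_\infty$-space. We now use
three facts from \cite{HWW}, Chapter III. The space $\K$ is an $M$-ideal in its
second dual. This property passes to closed subspaces. Finally, a separable
infinite dimensional $\mathcal L_\infty$-space which is an $M$-ideal in its
second dual is isomorphic to $c_0$.

(iii): The argument for (i), without the separability, shows that every bounded
map into $X$ extends to any larger Banach space. Being the dual of a separable
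space, $B(\ell_2)$ embeds isometrically in $\ell_\infty$. Hence $X$ is
isomorphic to a complemented subspace of $\ell_\infty$, and so to $\ell_\infty$
by \cite{Li}.
\end{proof}

Notice that if $X$ is given to be isomorphic to $c_0$ or $\ell_\infty$, then
only the first paragraph of this proof is needed. It shows that {\em every}
Banach space isomorphism of $c_0$ onto a separable space with the CSEP is a
complete isomorphism. The same goes for every isomorphism of $\ell_\infty$ onto
a $\lambda$-injective operator space.

There is a finite dimensional version, with constants that do not depend on the
dimension. We write $d$ and $d_{cb}$ for the Banach--Mazur distance and its
completely bounded analogue.

\begin{corollary}
If $X$ is an $n$-dimensional $\lambda$-injective operator space, then
$$d(X,\ell_\infty^n)\le d_{cb}(X,\ell_\infty^n)
\le k_G^2\,\lambda^2\,d(X,\ell_\infty^n)^3 .$$
\end{corollary}

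\begin{proof}
We have $k(X)\le k_G\,d(X,\ell_\infty^n)$. If $T:X\to\ell_\infty^n$ is an
isomorphism, then $\Vert T\Vert_{cb}=\Vert T\Vert$ and
$\Vert T^{-1}\Vert_{cb}\le\mu(X)\Vert T^{-1}\Vert$. Now apply Corollary
\ref{proj}.
\end{proof}

Raynaud and Xu \cite{RX} showed that a subspace of a noncommutative $L_1$-space
which contains the Banach spaces $\ell_1^n$ uniformly has a further subspace
which is completely isomorphic to $\ell_1$. For a complemented copy of $\ell_1$
there is no need to pass to a subspace. This is where we use that the map $u$ in
the minimality theorem is merely bounded.

\begin{corollary}
Let $M$ be a von Neumann algebra, and let $X\subset M_*$ be the range of a
bounded projection $Q$. Give $X$ the operator space structure inherited from
$M_*$. Then
$$\Vert Id:X\to\MAX(X)\Vert_{cb}\le\Vert Q\Vert^2\,k(X^*)^2 .$$
In particular, if $X$ is an $\mathcal L_1$-space, then $X$ is completely
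isomorphic to $\MAX(X)$.
\end{corollary}

\begin{proof}
The restriction map $v:M\to X^*$ is a complete contraction, and $u=Q^*:X^*\to M$
satisfies $vu=Id$. By the minimality theorem,
$\mu(X^*)\le\Vert Q\Vert^2k(X^*)^2$. Since $\MAX(X)^*=\MIN(X^*)$, the adjoint of
the identity map $X\to\MAX(X)$ has completely bounded norm $\mu(X^*)$. This
proves the inequality. If $X$ is an $\mathcal L_1$-space, then $X^*$ is an
$\mathcal L_\infty$-space \cite{LR}, and so $k(X^*)<\infty$.
\end{proof}

We turn to the consequences of Theorem \ref{col}. The first is that a large but
distorted column space inside $X$ may be replaced by one whose distortion
depends only on the projection.

\begin{corollary}
Let $X$ be the range of a projection of completely bounded norm at most
$\lambda$ on a C$^*$-algebra. Suppose that $X$ has a subspace which is
$L$-completely isomorphic to $C_D$. Then for $1\le d\le D/(8\lambda^4L^2)$, it
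has a subspace which is $4\lambda^2$-completely isomorphic to $C_d$ and
$4\lambda^2$-completely complemented in $X$. The same holds for rows.
\end{corollary}

\begin{proof}
The canonical basis of $C_D$ has row norm $1$ and column norm $\sqrt D$. So we
may take $\rho=\sqrt D/L$ in Theorem \ref{col}. The required subspace is
$a(C_d)$, and the projection is $ab$.
\end{proof}

\begin{corollary}\label{tri}
Let $X$ be completely complemented in a C$^*$-algebra. Then exactly one of the
following holds:
\begin{itemize}
\item[(i)] $X$ is isomorphically minimal.
\item[(ii)] $X$ contains uniformly completely complemented, uniformly completely
isomorphic copies of all the spaces $C_d$, or of all the spaces $R_d$.
\item[(iii)] The row and column norms are uniformly equivalent on tuples from
$X$, and $c(X)=r(X)=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{col}, (ii) holds precisely when the row and column norms are not
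uniformly equivalent. If they are uniformly equivalent, then $c(X)$ and $r(X)$
are both finite or both infinite. By Corollary \ref{proj} they are both finite
precisely in case (i).
\end{proof}

Case (iii) of Corollary \ref{tri} does occur. The closed span of the generators
in the reduced C$^*$-algebra of the free group on infinitely many generators is
completely complemented, and is completely isomorphic to $R\cap C$ \cite{HP}.
Our two main theorems hold for every C$^*$-algebra, and so they cannot rule this
case out. Any further argument will have to use injectivity in an essential way.
Can (iii) occur for a completely complemented subspace of $\K$ or of $B(H)$? We
do not know the answer, even when the subspace is isomorphic to a Hilbert space
and the ambient algebra is $B(H)$.

\end{document}
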